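\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\newtheorem{intthm}{Theorem}
\newtheorem{intcoro}[intthm]{Corollary}
\renewcommand{\theintthm}{\Alph{intthm}}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Ll}{\mathbb L}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Vb}{\overline V}
\newcommand{\GGG}{\mathscr G}
\newcommand{\HHH}{\mathscr H}
\newcommand{\DDD}{\mathscr D}
\newcommand{\KKK}{\mathscr K}
\newcommand{\ZZZ}{\mathscr Z}
\newcommand{\mfD}{\mathfrak D}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\mult}{\mathrm m}
\DeclareMathOperator{\Gal}{Gal}
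\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title[Optimal constants for Galois images]{Optimal constants for the Galois images of Abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Baril Boudreau and Petersen proved that, for an Abelian variety with homotheties over a finitely generated field of positive characteristic, the Galois image and its group of homotheties are as large as the cyclotomic character allows, up to two indices and two exponents bounded in terms of the dimension. We determine the best possible value of three of these four constants exactly, and of the fourth up to an absolute factor. We also prove a version for arbitrary Abelian varieties, with optimal constants. The proofs rest on a lift of Frobenius that acts on almost all Tate modules as a twisted Coxeter element, with an integral characteristic polynomial independent of $\ell$.
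\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and previous work}

Let $K$ be a finitely generated field of characteristic $p>0$ with exact constant field $\Ff_q$, and let $A/K$ be an Abelian variety of dimension $g\ge1$. Write $\Ll$ for the set of primes $\ell\ne p$ and $\rho_\ell$ for the representation of $\Gal(K)$ on the Tate module $T_\ell(A)\subset V_\ell(A)$. For $L\subset\Ll$, let $G_L$ be the image of $\rho_L=(\rho_\ell)_{\ell\in L}$, and let $C_L\subset G_L$ consist of the elements whose components are all scalars. Let $\GGG_\ell$ be the Zariski closure of $G_\ell$, and $\HHH_\ell$ the algebraic group of homotheties of $V_\ell(A)$.

Over a number field, the $\ell$-adic image is open in its Zariski closure by Bogomolov \cite{Bog}. It contains a group of homotheties of bounded index by Serre \cite{Se}, and for large $\ell$ its own index is bounded in terms of $g$ by Zywina \cite{Zy}. Two things change in characteristic $p$. First, $C_\ell$ can be finite \cite{Z1}. One says that $A$ satisfies {\bf condition (H)} if the Lie algebra of $G_\ell$ contains the scalars for all $\ell\in\Ll$. Second, the multiplier $\mult$ of a Weil pairing maps $G_L$ onto the closed subgroup $\langle q\rangle$ of $\prod_{\ell\in L}\Zz_\ell^\times$. So $G_L$ and $C_L$ should be compared with
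\[
\GGG_L^{(q)}=\Big\{y\in\prod_{\ell\in L}\GGG_\ell(\Zz_\ell):\mult(y)\in\langle q\rangle\Big\}
\quad\text{and}\quad
\HHH_L^{(q)}=\Big\{h\in\prod_{\ell\in L}\Zz_\ell^\times:h^2\in\langle q\rangle\Big\}.
\]

\begin{thm}[{Baril Boudreau--Petersen \cite[Corollary 5.14]{BP1}}]\label{thm:BP}
There are integers $c$ and $e$, depending only on $g$, with the following property. If $A$ satisfies {\rm(H)}, then for some cofinite set $L\subset\Ll$:
\begin{enumerate}
\item[(a)] $[\GGG_\ell^{(q)}:G_\ell]\le c$ for $\ell\in L$;
\item[(b)] $[\HHH_\ell^{(q)}:C_\ell]\le c$ for $\ell\in L$;
\item[(c)] $y^e\in G_L$ for $y\in\GGG_L^{(q)}$;
\item[(d)] $h^e\in C_L$ for $h\in\HHH_L^{(q)}$.
\end{enumerate}
\end{thm}

Their proof gives $c=2\gamma C$ and $e=2\gamma\cdot C!$. Here $\gamma=\#\GL_{2g}(\Zz/105\Zz)$ has size about $105^{4g^2}$, and $C$ is an unspecified constant from work of Cadoret, Hui and Tamagawa \cite{CHT}. In the sequel \cite{BP2}, Baril Boudreau and Petersen drop (H) and construct a central element of $G_L$ whose eigenvalues lie in a finite set of Weil numbers, of a weight that depends on $A$. Both papers apply their results to the Geyer--Jarden conjecture, a full proof of which has since been announced by Chen \cite{Ch}.

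Our purpose is to find the true constants in Theorem \ref{thm:BP}, and to prove an equally sharp statement without (H).

\subsection{Main results}

For $n\in\Nn^*$ put
\[
\psi(n)=\sum_{r^k\parallel n,\ r^k\ne2}\varphi(r^k),
\]
where the sum is over the prime powers exactly dividing $n$. The integers with $\psi(n)\le2g$ are the orders of the torsion elements of $\GL_{2g}(\Zz)$. Define
\[
\Lambda(d)=\max\{n:\psi(n)\le d\},\qquad E_g=\operatorname{lcm}\{n:\psi(n)\le2g\},\qquad E_g^*=\operatorname{lcm}(24,E_g).
\]
Thus $E_g^*=E_g$ unless $g=1$. Let $\lambda(t)$ be the largest order of a permutation of $t$ letters. Both $\log\Lambda(d)$ and $\log\lambda(d)$ are asymptotic to $\sqrt{d\log d}$ (see \cite{LN}), and $\log E_g\sim2g$ by the prime number theorem.

In Theorems \ref{A}, \ref{B} and \ref{C} we put $L=\Ll\setminus\Sigma$, where $\Sigma$ is the finite set, depending on $A/K$, of Fact \ref{fact:CHT}. The first two theorems hold for every $A$.

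\begin{intthm}\label{A}
There are a lift $\sigma\in\Gal(K)$ of the Frobenius of $\Ff_q$, a $q$-Weil polynomial $f\in\Zz[T]$, an integer $n\ge1$ with $\psi(n)\le2g$ and a central element $\pi$ of $\End_K(A)\otimes\Qq$ such that the following hold for all $\ell\in L$.
\begin{enumerate}
\item[(a)] The element $\rho_\ell(\sigma)$ is semisimple, with characteristic polynomial $f$.
\item[(b)] We have $\rho_\ell(\sigma)^n=\pi$, and $\pi$ generates a Zariski dense subgroup of the connected center of $\GGG_\ell^\circ$.
\end{enumerate}
\end{intthm}

So, for Abelian varieties, the central element of \cite{BP2} can be taken to be a single endomorphism, of weight at most $\Lambda(2g)$.

If (H) fails, then $G_\ell$ has infinite index in $\GGG_\ell^{(q)}$, and the multiplier has to be replaced by a finer invariant. Let $\GGG_\ell^\geo$ be the Zariski closure of $G_\ell^\geo=\rho_\ell(\Gal(\overline\Ff_qK))$, and put
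\[
\GGG_L^\Fr=G_L\cdot\prod_{\ell\in L}\GGG_\ell^\geo(\Zz_\ell)\ \subset\ \GGG_L^{(q)}.
\]
This is the group of all integral points whose image in $\prod_{\ell\in L}(\GGG_\ell/\GGG_\ell^\geo)(\Qq_\ell)$ lies in the closed subgroup generated by Frobenius.

\begin{intthm}\label{B}
For every $A/K$ the following hold.
\begin{enumerate}
\item[(a)] We have $[\GGG_\ell^\Fr:G_\ell]\le4^{\lfloor g/4\rfloor}$ for all $\ell\in L$.
\item[(b)] We have $y^{E_g^*}\in G_L$ for all $y\in\GGG_L^\Fr$.
\end{enumerate}
\end{intthm}

Here is the sharp form of Theorem \ref{thm:BP}.

\begin{intthm}\label{C}
There is an absolute constant $c_0$ such that the following hold whenever $A$ satisfies {\rm(H)}.
\begin{enumerate}
\item[(a)] We have $[\GGG_\ell^{(q)}:G_\ell]\le c_0\,4^{\lfloor g/4\rfloor}\lambda(\lfloor g/4\rfloor)$ for all $\ell\in L$.
\item[(b)] We have $[\HHH_\ell^{(q)}:C_\ell]\le\max(12g,\Lambda(2g))$ for all $\ell\in L$.
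\item[(c)] We have $y^{E_g^*}\in G_L$ for all $y\in\GGG_L^{(q)}$.
\item[(d)] We have $h^{E_g}\in C_L$ for all $h\in\HHH_L^{(q)}$.
\end{enumerate}
\end{intthm}

The first values of the constants in (b) and (d) are as follows.
\[
\begin{array}{c|cccccc}
g&1&2&3&4&5&6\\\hline
\max(12g,\Lambda(2g))&12&24&36&60&120&210\\
E_g&12&120&2520&5040&55440&720720
\end{array}
\]

\begin{intthm}\label{D}
Fix $g\ge1$, and let $A/K$ vary among the Abelian varieties of dimension $g$ that satisfy {\rm(H)}.
\begin{enumerate}
\item[(a)] For some $A/K$ and infinitely many $\ell$, equality holds in Theorem \ref{B}\,(a), and $[\GGG_\ell^{(q)}:G_\ell]\ge4^{\lfloor g/4\rfloor}\lambda(\lfloor g/4\rfloor)$.
\item[(b)] For some $A/K$ and infinitely many $\ell$, equality holds in Theorem \ref{C}\,(b).
\item[(c)] Suppose an integer can replace the exponent in Theorem \ref{B}\,(b), \ref{C}\,(c) or \ref{C}\,(d) for all $A/K$, possibly after enlarging $\Sigma$. Then it is a multiple of that exponent.
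\item[(d)] For a fixed prime $\ell$, each of the three indices in Theorems \ref{B} and \ref{C} is unbounded. So $\Sigma$ cannot be omitted.
\end{enumerate}
\end{intthm}

Three questions are left open. We do not determine the best $c_0$. The examples for Theorem \ref{D} use particular characteristics, so smaller constants may be valid for a fixed $p$. Finally, we do not know whether $\Sigma$ can be chosen in terms of $K$ and $g$ alone.

The proofs run as follows. By \cite{CHT}, for large $\ell$ the group $G_\ell$ contains the image $P_\ell$ of the $\Zz_\ell$-points of the simply connected cover of $\GGG_\ell^{\geo,\circ}$. In \cite{BP1,BP2}, an element is pushed into $P_\ell$ by raising it to one power for each of several finite obstruction groups. We look instead for a good representative of its coset modulo $P_\ell$. Lang's theorem shows that every coset contains a twisted Coxeter element in the sense of Kostant and Springer \cite{Ko,Sp}. The conjugacy class of such an element is canonical, so a theorem of Drinfeld \cite{Dr} forces its characteristic polynomial to be rational. The exponents and the index of the homotheties are then governed by Weil polynomials of degree $2g$, which we study in Section \ref{sec:weil}. The factor $4^{\lfloor g/4\rfloor}$ is the largest possible order of the fundamental group of $\GGG_\ell^{\geo,\circ}$. It is attained by products of Mumford's fourfolds \cite{Mu}.

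\subsection{An application}

Let $K^{\rm conn}$ be the fixed field of $\rho_\ell^{-1}(\GGG_\ell^\circ(\Qq_\ell))$. By \cite[Lemma 2.13]{BP1}, the degree over $\Ff_q$ of its constant field divides the number $\gamma$ above.

\begin{intcoro}\label{E}
The order $n$ of any element of $\Gal(K^{\rm conn}/K)$ satisfies $\psi(n)\le2g$. In particular, the constant field of $K^{\rm conn}$ has degree at most $\Lambda(2g)$ over $\Ff_q$.
\end{intcoro}

\subsection{Notation and Conventions}

The map $\deg:\Gal(K)\to\widehat\Zz$ sends the lifts of $a\mapsto a^q$ to $1$. For an algebraic subgroup $\mathscr M$ of $\GL(V_\ell(A))$, the group $\mathscr M(\Zz_\ell)$ is the stabilizer of $T_\ell(A)$ in $\mathscr M(\Qq_\ell)$. We put $\Vb_\ell=V_\ell(A)\otimes\Qb_\ell$, $\DDD_\ell=\GGG_\ell^{\geo,\circ}$ and $D_\ell=\DDD_\ell(\Qb_\ell)$. The identity component of the center of $\GGG_\ell^\circ$ is denoted by $\ZZZ_\ell$. Semisimple groups are connected, and $\mu(D)$ is the kernel of the simply connected cover of a semisimple group $D$. Angle brackets denote closed subgroups.

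For a power $Q$ of $p$, a {\bf $Q$-Weil polynomial} is a monic polynomial in $\Zz[T]$ whose complex roots have absolute value $\sqrt Q$ and whose real roots have even multiplicity. Its roots are called $Q$-Weil numbers.

Note that $\psi(n)\le\varphi(n)$, that $\psi(n)$ is even, and that $\psi(n')\le\psi(n)$ if $n'\mid n$. A matrix of size $d$ and finite order $n$ in characteristic zero satisfies $\psi(n)\le d$ if its characteristic polynomial is rational.

\section{Preliminaries on monodromy groups}

Extend $A$ and its endomorphisms to an Abelian scheme over a smooth geometrically connected $\Ff_q$-variety $X$ with function field $K$. The $\rho_\ell$ factor through $\Pi=\pi_1(X)$. By a Frobenius element of $\Pi$ we mean one attached to a point of $X$ with values in a finite field.

\begin{fact}\label{fact:basic}
The following hold for all $\ell\in\Ll$; see \cite{Z2} and \cite[Section 2 and Lemmas 3.4, 4.1, 4.5]{BP1}.
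\begin{enumerate}
\item[(a)] The representation $\rho_\ell$ is semisimple, with commutant $\End_K(A)\otimes\Qq_\ell$. The group $\GGG_\ell^\circ$ is reductive, with derived group $\DDD_\ell$.
\item[(b)] The Frobenius element of an $\Ff_Q$-point acts semisimply. Its characteristic polynomial is a $Q$-Weil polynomial independent of $\ell$.
\item[(c)] The group $\GGG_\ell$ consists of symplectic similitudes, and $\mult(\rho_\ell(\sigma))=q^{\deg\sigma}$.
\item[(d)] We have $\HHH_\ell\subset\ZZZ_\ell$, with equality if and only if {\rm(H)} holds.
\end{enumerate}
\end{fact}

By density, every component of $\GGG_\ell^\geo$ meets $G_\ell^\geo$, and every component of $\GGG_\ell$ contains some $\rho_\ell(\sigma)$ with $\deg\sigma\in\Nn^*$.

The next statement combines \cite[Theorem 7.3, Corollary 7.5]{CHT} and \cite[Theorem 7.7]{BGP1}, as in the proof of \cite[Lemma 5.6]{BP1}. A superscript $+$ denotes the closed subgroup generated by the $\ell$-Sylow subgroups.

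\begin{fact}\label{fact:CHT}
There are a finite set $\Sigma\subset\Ll$ and a finite separable extension $K'/K$ with the following properties. For $\ell\in L=\Ll\setminus\Sigma$, the closure $\mfD_\ell$ of $\DDD_\ell$ in $\GL(T_\ell(A))$ is a semisimple $\Zz_\ell$-group scheme. Moreover,
\[
\rho_L(\Gal(\overline\Ff_qK'))=\prod_{\ell\in L}\mfD_\ell(\Zz_\ell)^+.
\]
\end{fact}

We enlarge $\Sigma$ so that $\ell>g+2$ for all $\ell\in L$. Let $\widetilde\mfD_\ell$ be the simply connected cover of $\mfD_\ell$, and let $P_\ell$ be the image of $\widetilde\mfD_\ell(\Zz_\ell)$ in $\DDD_\ell(\Zz_\ell)$.

\begin{lemm}\label{lemm:P}
For $\ell\in L$ we have $P_\ell=\mfD_\ell(\Zz_\ell)^+$. This group is normal in $\GGG_\ell(\Zz_\ell)$, and
\[
[\GGG_\ell^\geo(\Zz_\ell):G_\ell^\geo]\le[\DDD_\ell(\Zz_\ell):P_\ell]=\#\mu(\mfD_\ell)(\Ff_\ell)\le\#\mu(D_\ell).
\]
\end{lemm}

\begin{proof}
The rank of $\DDD_\ell$ is at most $g$, so the order of $\mu=\mu(\mfD_\ell)$ has no prime factor larger than $g+1$. Hence $\mu$ is \'etale. By Lang's theorem and Hensel's lemma, $\DDD_\ell(\Zz_\ell)/P_\ell\cong H^1(\Ff_\ell,\mu)$. This group has order $\#\mu(\Ff_\ell)$, which is prime to $\ell$. So $P_\ell\supset\mfD_\ell(\Zz_\ell)^+$. Conversely, $\widetilde\mfD_\ell(\Ff_\ell)$ is generated by unipotent elements, and the kernel of reduction is pro-$\ell$. This gives equality, and normality follows. The first inequality holds because $G_\ell^\geo$ contains $P_\ell$ and meets every component of $\GGG_\ell^\geo$.
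\end{proof}

Fix $\ell\in\Ll$ and write $\Vb_\ell=\bigoplus W_i$ as a sum of irreducible $\Pi$-modules. By \cite[1.3.4]{De}, there is an $\ell$-adic unit $\alpha_i$ such that the twist of $W_i$ by $\alpha_i^{-\deg}$ has determinant of finite order. Evaluating this determinant at a Frobenius element shows that $\alpha_i$ is a $q$-Weil number. In particular it is a unit away from $p$. Let $z_\ell$ act on $W_i$ as $\alpha_i$. Put
\[
\rho^1_\ell(\sigma)=z_\ell^{-\deg\sigma}\rho_\ell(\sigma),
\]
and let $H_\ell$ be the Zariski closure of $\rho^1_\ell(\Pi)$ over $\Qb_\ell$.

\begin{lemm}\label{lemm:twist}
We have $H_\ell^\circ=D_\ell$. The identity component of the Zariski closure of $z_\ell^\Zz$ is $\ZZZ_{\ell,\Qb_\ell}$. In particular, $\ZZZ_\ell$ is central in $\GGG_\ell$.
\end{lemm}

\begin{proof}
The group $H_\ell^\circ$ is reductive, and $H_\ell$ contains $\GGG_\ell^\geo$ as a normal subgroup with commutative quotient. The connected center of $H_\ell^\circ$ meets $\GGG_\ell^\geo$ in a finite group, so it is central in $H_\ell$. It therefore acts on each $W_i$ by scalars, and the condition on determinants shows that it is trivial. Hence $H_\ell^\circ$ is semisimple, and it equals $D_\ell$.

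Let $S$ be the identity component of the closure of $z_\ell^\Zz$. For $\sigma$ in some open subgroup of $\Pi$, we have $\rho_\ell^1(\sigma)\in D_\ell$ and $z_\ell^{\deg\sigma}\in S$. It follows that $\GGG_\ell^\circ=S\cdot D_\ell$ over $\Qb_\ell$. Moreover $S$ is a torus commuting with $\GGG_\ell$.
\end{proof}

We use Drinfeld's theorem in the following form. It is \cite[Theorem 1.4.1]{Dr}, applied to a quotient of finite type of the pro-semisimple completion of $\Pi$.

\begin{fact}[Drinfeld]\label{fact:Dr}
Let $\ell,\ell'\in\Ll$, possibly equal, and let $\iota:\Qb_\ell\to\Qb_{\ell'}$ be a field isomorphism. Let $H$ be an algebraic group over $\Qb_\ell$ with $H^\circ$ semisimple, and let $H^\iota$ be its base change along $\iota$. Let $\rho^1:\Pi\to H(\Qb_\ell)$ be continuous with Zariski dense image. Then there is a continuous $\rho^2:\Pi\to H^\iota(\Qb_{\ell'})$ with Zariski dense image and with the following two properties.
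\begin{enumerate}
\item[(a)] The maps $\iota\rho^1$ and $\rho^2$ agree modulo $H^{\iota,\circ}$.
\item[(b)] For every Frobenius element $F$, the regular functions on $H^\iota$ invariant under $H^{\iota,\circ}$-conjugation take the same values at $\iota\rho^1(F)$ and $\rho^2(F)$.
\end{enumerate}
\end{fact}

\begin{prop}\label{prop:j}
For $\iota$ as above there is an $\iota$-semilinear bijection $j:\Vb_\ell\to\Vb_{\ell'}$ such that $j_*(x)=jxj^{-1}$ has the following properties.
\begin{enumerate}
\item[(a)] We have $j_*(\rho_\ell(\sigma)D_\ell)=\rho_{\ell'}(\sigma)D_{\ell'}$ whenever $\deg\sigma\in\Zz$. In particular $j_*$ maps $D_\ell$ onto $D_{\ell'}$, and $\GGG_\ell(\Qb_\ell)$ onto $\GGG_{\ell'}(\Qb_{\ell'})$.
\item[(b)] For every Frobenius element $F$, the elements $j_*(\rho_\ell(F))$ and $\rho_{\ell'}(F)$ are $D_{\ell'}$-conjugate.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Fact \ref{fact:Dr} to $\rho_\ell^1$. Then $\sigma\mapsto\iota(z_\ell)^{\deg\sigma}\rho^2(\sigma)$ is a continuous semisimple representation on $\Vb_\ell\otimes_\iota\Qb_{\ell'}$. The functions $h\mapsto\tr(z_\ell^dh)$ on $H_\ell$ are conjugation invariant, so this representation has the same Frobenius traces as $\rho_{\ell'}$. By Chebotarev's theorem it is isomorphic to $\Vb_{\ell'}$. An isomorphism gives $j$.

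The closure of the geometric image of $\rho^2$ has commutative quotient in $H_\ell^\iota$, so it contains the semisimple group $H_\ell^{\iota,\circ}$. Thus $j_*(D_\ell)=D_{\ell'}$, and (a) follows. The two elements in (b) are semisimple, so their $D_{\ell'}$-classes are closed \cite[9.2]{Bor}. Closed classes are separated by invariant functions, and (b) follows.
\end{proof}

\section{Coxeter elements in the Galois image}

Let $R$ be a reduced root system with Weyl group $W(R)$. Suppose first that $R$ is irreducible. A twisted Coxeter element is a product $s_1\cdots s_m\theta$, where $\theta\in\Aut(R)$ preserves some base and the $s_i$ are the reflections in representatives of the $\theta$-orbits on that base. By Springer \cite[Section 7]{Sp}, the twisted Coxeter elements in a given coset of $W(R)$ form one $W(R)$-conjugacy class, and $1$ is not among their eigenvalues.

For general $R$, we say that $w\in\Aut(R)$ is {\bf of Coxeter type} if the following holds: whenever an irreducible component $R_1$ has a $w$-orbit of length $e$, the restriction $w^e|R_1$ is a twisted Coxeter element. Within a coset of $W(R)$, conjugacy classes correspond bijectively to families of classes of these restrictions, one for each orbit. Also, $w$ has eigenvalue $1$ if and only if one of the restrictions does. So both of Springer's statements hold for automorphisms of Coxeter type.

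\begin{defi}
Let $D\subset\GL(V)$ be semisimple, over an algebraically closed field of characteristic zero. An element $x\in\GL(V)$ is a {\bf Coxeter element} for $D$ if it normalizes $D$ and a maximal torus $T$ of $D$, and acts on the roots by an automorphism $w$ of Coxeter type.
\end{defi}

\begin{lemm}\label{lemm:cox}
If $y$ normalizes $D$, then the Coxeter elements in $yD$ form exactly one $D$-conjugacy class.
\end{lemm}

\begin{proof}
They exist because the maximal tori of $D$ are conjugate. Let $x$ and $x'$ be two of them. After conjugation they have the same $T$ and the same $w$, so $x'=ax$ with $a\in T$. The map $b\mapsto b\cdot xb^{-1}x^{-1}$ is an isogeny of $T$ of degree $\det(1-w)$. Writing $a$ in this form gives $x'=bxb^{-1}$.
\end{proof}

From now on, Coxeter elements are taken for $D=D_\ell$.

\begin{prop}\label{prop:lang}
Let $\ell\in L$ and $y\in\GGG_\ell(\Zz_\ell)$. Then $P_\ell\,y$ contains a Coxeter element.
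\end{prop}

\begin{proof}
Let $\mathcal O$ be the ring of Witt vectors of $\overline\Ff_\ell$, let $\phi$ be its Frobenius, and put $\mathfrak E=\widetilde\mfD_\ell$. Conjugation by $y$ preserves $\mfD_\ell$, and so induces a $\Zz_\ell$-automorphism $\vartheta$ of $\mathfrak E$. Let $Y$ be the set of $u\in\mathfrak E(\mathcal O)$ such that $\operatorname{Int}(u)\circ\vartheta$ preserves a maximal torus $\mathfrak T$ of $\mathfrak E_{\mathcal O}$ and acts on its roots by an automorphism $w$ of Coxeter type. The set $Y$ is stable under $\phi$, and $\mathfrak E(\mathcal O)$ acts on it by $b*u=bu\vartheta(b)^{-1}$.

Since $\mathcal O$ is strictly Henselian, the maximal tori of $\mathfrak E_{\mathcal O}$ are split and conjugate under $\mathfrak E(\mathcal O)$, and the elements of the Weyl group lift to $\mathfrak E(\mathcal O)$. The characteristic polynomial of $w$ is a product of cyclotomic polynomials of degree at most $g$. Hence the non-zero integer $\det(1-w)$ has no prime factor larger than $g+1$, and $1-w$ is surjective on $\mathfrak T(\mathcal O)$. The proof of Lemma \ref{lemm:cox} now shows that $Y$ is a single non-empty orbit.

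Take $u\in Y$ and write $\phi(u)=a*u$. By Lang's theorem and successive approximation, $a=\phi(b)^{-1}b$ for some $b\in\mathfrak E(\mathcal O)$. Then $b*u$ is fixed by $\phi$, so it lies in $Y\cap\mathfrak E(\Zz_\ell)$. Its image in $P_\ell$, multiplied by $y$, is a Coxeter element over an algebraically closed extension of $\Qb_\ell$. By Lemma \ref{lemm:cox} and the Nullstellensatz, it is one over $\Qb_\ell$.
\end{proof}

For a Weil polynomial $f$, let $\Phi(f)$ be the multiplicative group generated by its roots, and let $n(f)$ be the order of the torsion subgroup of $\Phi(f)$.

\begin{prop}\label{prop:rational}
Let $\sigma\in\Pi$ have degree $d\in\Nn^*$. For each $\ell\in\Ll$, let $x_\ell$ be a Coxeter element in $\rho_\ell(\sigma)D_\ell$.
\begin{enumerate}
\item[(a)] The element $z_\ell^{-d}x_\ell$ has finite order. In particular, $x_\ell$ is semisimple.
\item[(b)] The characteristic polynomial of $x_\ell$ is a $q^d$-Weil polynomial $f_\sigma$ independent of $\ell$.
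\item[(c)] Let $n=n(f_\sigma)$. There is a central element $\pi$ of $\End_K(A)\otimes\Qq$ with $x_\ell^n=\pi$ for all $\ell$. It generates a Zariski dense subgroup of $\ZZZ_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The element $z_\ell^{-d}x_\ell$ lies in $H_\ell$ and acts on a maximal torus $T$ of $D_\ell$ through $w$. Some positive power of it lies in $D_\ell$ and centralizes $T$. That power is a point of $T$ fixed by $w$, and these points form a finite group.

(b) Let $\iota$ and $j$ be as in Proposition \ref{prop:j}. Then $j_*(x_\ell)$ is a Coxeter element in $\rho_{\ell'}(\sigma)D_{\ell'}$. By Lemma \ref{lemm:cox} it is $D_{\ell'}$-conjugate to $x_{\ell'}$. So every $\iota$ carries the characteristic polynomial of $x_\ell$ to that of $x_{\ell'}$. This polynomial is therefore rational and independent of $\ell$. By (a), its roots are of the form $\alpha_i^d$ times a root of unity. The eigenspaces for $\pm q^{d/2}$ have even dimension, because $x_\ell$ is a semisimple symplectic similitude with multiplier $q^d$.

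(c) The Zariski closure of $x_\ell^\Zz$ has character group $\Phi(f_\sigma)$. So $x_\ell^n$ generates a dense subgroup of its identity component, which is $\ZZZ_\ell$ by (a) and Lemma \ref{lemm:twist}. In particular $x_\ell^n$ is central in $\GGG_\ell$, and $j_*(x_\ell^n)=x_{\ell'}^n$.

Let $Z_A$ be the center of $\End_K(A)\otimes\Qq$. By Fact \ref{fact:basic}\,(a), the semisimple algebra spanned by $\GGG_\ell(\Qb_\ell)$ has center $Z_A\otimes\Qb_\ell$, and this center contains $x_\ell^n$. Let $a\in Z_A$ and let $F$ be a Frobenius element. Then $aF$ is a rational endomorphism of a fibre of the Abelian scheme, so its trace is rational and independent of $\ell$. As $j_*(a)$ is central, Proposition \ref{prop:j}\,(b) gives
\[
\tr(j_*(a)\rho_{\ell'}(F))=\iota\tr(a\rho_\ell(F))=\tr(a\rho_{\ell'}(F)).
\]
Frobenius elements span the algebra and its trace form is non-degenerate, so $j_*(a)=a$. Thus $j_*$ acts on $Z_A\otimes\Qb_\ell$ as $1\otimes\iota$. Since $\iota$ is arbitrary, $x_\ell^n$ lies in $Z_A$ and is independent of $\ell$.
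\end{proof}

\section{Roots of unity generated by Weil numbers}\label{sec:weil}

In this section we bound $n(f)$. For Abelian varieties of dimension at most three its values are listed in \cite{ABS}, and a related quantity for arbitrary polynomials is estimated in \cite{Du}.

\begin{lemm}\label{lemm:group}
Let $\Gamma$ be a finite group, $c\in\Gamma$ a central involution and $\chi:\Gamma\to(\Zz/n\Zz)^\times$ a surjective homomorphism. Let $\Omega$ be a finite $\Gamma$-set on which $c$ has no fixed point, and put $M=\Zz[\Omega]/(1+c)\Zz[\Omega]$. Suppose that the ring homomorphism $\chi:\Zz[\Gamma]\to\Zz/n\Zz$ vanishes on the annihilator of $M$.
\begin{enumerate}
\item[(a)] For every odd prime power $r^k\mid n$, some orbit in $\Omega$ has at least $\varphi(r^k)$ elements.
\item[(b)] We have $\psi(n)\le\#\Omega$.
\end{enumerate}
\end{lemm}

\begin{proof}
Note that $\chi(c)=-1$. Let $\Gamma_0$ be a minimal subgroup on which $\chi$ is surjective. Every maximal subgroup of $\Gamma_0$ contains $\ker(\chi|\Gamma_0)$ and is therefore normal. So $\Gamma_0$ is nilpotent. Replacing $\Gamma$ by $\langle\Gamma_0,c\rangle$, we may assume that $\Gamma$ is the product of its Sylow subgroups $\Gamma_r$.

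\emph{Step 1: odd primes.} Let $r^k\parallel n$ with $r$ odd, and write $\Gamma=\Gamma_r\times\Delta$. Let $\omega:\Delta\to\Zz_r^\times$ be the Teichm\"uller lift of $\chi\bmod r$, and let $\varepsilon\in\Zz_r[\Delta]$ be its idempotent. Then $\chi(\varepsilon)\equiv1\pmod{r^k}$. Call an orbit \emph{$r$-good} if $\chi\bmod r$ is trivial on the stabilizers of its points. The idempotent $\varepsilon$ kills $\Zz_r[O]$ for every other orbit $O$. In particular $r$-good orbits exist.

Let $r^s$ be the largest power of $r$ dividing the size of an $r$-good orbit. Choose $\tau\in\Gamma_r$ with $\chi(\tau)\equiv1+r\pmod{r^k}$. Then $\tau^{r^s}$ is trivial on the $r$-good orbits, so $\varepsilon(\tau^{r^s}-1)$ kills $M\otimes\Zz_r$. Hence $(1+r)^{r^s}\equiv1\pmod{r^k}$, that is, $s\ge k-1$. So there is an $r$-good orbit of size divisible by $r^{k-1}$. Its size is also divisible by $r-1$, which proves (a). We \emph{assign} $r^k$ to one such orbit.

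For an orbit $O$, let $\psi_O$ be the sum of the $\varphi(r^k)$ assigned to it. Call $O$ \emph{marked} if $\psi_O>0$. Let $\Gamma'$ be the normal subgroup of those elements of $\Gamma_2$ on which $\chi$ is trivial modulo the odd part of $n$. Let $u_O$ be the common size of the $\Gamma'$-orbits in $O$. We claim that
\begin{equation}\label{eq:orbit}
\#O\ge u_O\psi_O.
\end{equation}
Suppose that $r_1^{k_1},\dots,r_m^{k_m}$ are assigned to $O$. If $\Gamma_o$ is the stabilizer of a point, then $\chi$ is trivial modulo $r_1\cdots r_m$ on $\Gamma_o\Gamma'$. So $\#O/u_O=[\Gamma:\Gamma_o\Gamma']$ is divisible by $\prod(r_i-1)$. It is also divisible by each $r_i^{k_i-1}$, hence by each $2^{m-1}\varphi(r_i^{k_i})$. As $2^{m-1}\ge m$, this proves \eqref{eq:orbit}. It also proves (b) when $4\nmid n$.

\emph{Step 2: the prime $2$.} Let $2^k\parallel n$ with $k\ge2$. The group $\Gamma'$ maps onto $(\Zz/2^k\Zz)^\times$; choose $\tau\in\Gamma'$ mapping to $5$. An orbit of $\langle c,\tau\rangle$ has $2^{i+1}$ elements for some $i\ge0$, and $\tau^{2^i}$ acts on it as $1$ or as $c$. We say that it has type $(i,+)$ or $(i,-)$ accordingly. A marked orbit contains no orbit of type $(i,-)$, because $\chi(c\tau^{2^i})\equiv-1$ modulo the odd part of $n$.

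Let $a$ be the largest $i$ such that type $(i,+)$ occurs, with $a=0$ if none occurs. Let $B$ be the set of $i\ge a$ such that type $(i,-)$ occurs, and put $b=\#B$. Choose one orbit of type $(i,-)$ for each $i\in B$, and let $\Omega_B$ be their union. Then $\#\Omega_B\ge2^{a+1}(2^b-1)$. Put $\xi=\prod_{i\in B}(\tau^{2^i}+1)$. The element $(\tau^{2^a}-1)\xi$ kills $M$. Since $5^{2^a}-1$ has $2$-adic valuation $a+2$ and each $5^{2^i}+1$ has valuation $1$, we get
\[
k\le a+b+2.
\]

Put $\delta=\#\Omega-\#\Omega_B-\sum_O\psi_O$. This is a non-negative even integer, and we must show that $\#\Omega_B+\delta\ge2^{k-1}$. This is clear if $\delta\ge2^{a+1}$. So assume $\delta\le2^{a+1}-2$.

If $a\ge1$, then an orbit of type $(a,+)$ has more than $\delta$ elements, so it lies in a marked orbit $O_1$. We have $u_{O_1}\ge2^a$, and \eqref{eq:orbit} gives
\[
\delta\ge\#O_1-\psi_{O_1}\ge(u_{O_1}-1)\psi_{O_1}\ge2^{a+1}-2.
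\]
So equality holds throughout. Hence $O_1$ consists of two $\Gamma'$-orbits, interchanged by $c$, each of which is a cycle of $\tau$. Whether $a\ge1$ or $a=0$, it follows that $\delta=2^{a+1}-2$, that $\Omega_B$ is the union of the unmarked orbits, and that $\Gamma'$ is trivial on every marked orbit other than $O_1$. Let $\overline\Gamma$ be the group induced by $\Gamma'$ on the marked orbits. It is a permutation group on $2^a$ points in which $\tau$ is a full cycle. In particular its center lies in $\langle\tau\rangle$.

Suppose $k=a+b+2$. If $\gamma\in\Gamma'$ is trivial in $\overline\Gamma$, then $(\gamma-1)\xi$ kills $M$, so $\chi(\gamma)\equiv1\pmod{2^{a+2}}$. Thus $\chi$ induces a surjection $\overline\Gamma\to(\Zz/2^{a+2}\Zz)^\times$. It is injective on $\langle\tau\rangle$, hence on the center of the $2$-group $\overline\Gamma$, hence on $\overline\Gamma$. So $\overline\Gamma$ is Abelian and equals $\langle\tau\rangle$. But the target has order $2^{a+1}$, a contradiction. Therefore $2\le k\le a+b+1$, and
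\[
\#\Omega_B+\delta\ge2^{a+b+1}-2\ge2^{a+b}\ge2^{k-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:torsion}
If $f$ is a $Q$-Weil polynomial of degree $2g$, then $\psi(n(f))\le2g$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the Galois group of $f(T)(T^2+1)$. Complex conjugation $c$ is central in $\Gamma$. Let $\Omega$ consist of the non-real roots of $f$ and of the pairs $(\alpha,\pm\sqrt{-1})$ with $\alpha$ a real root. Then $\#\Omega\le2g$, and $c$ has no fixed point. The $\Gamma$-module $\Phi(f)/Q^\Zz$ is a quotient of $M$, and it contains the roots of unity of order dividing $n(f)$. So Lemma \ref{lemm:group} applies to the cyclotomic character modulo $n(f)$.
\end{proof}

We call $f$ {\bf supersingular} if $\alpha/\sqrt Q$ is a root of unity for each root $\alpha$. In that case, let $N(f)$ be the order of the group generated by $-1$ and these roots of unity. Equivalently, $N(f)/2$ is the least common multiple of the orders of the $\alpha^2/Q$.

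\begin{lemm}\label{lemm:ss}
Let $f$ be a supersingular $Q$-Weil polynomial of degree $2g$, and let $N=N(f)$. Then $\psi(N)\le2g$, unless $Q$ is not a square and $(N,2g)$ is $(8,2)$, $(24,4)$ or $(4p^k,\varphi(p^k))$ with $p$ odd. In all cases, $N\le\max(12g,\Lambda(2g))$ and $N\mid E_g^*$.
\end{lemm}

\begin{proof}
If $Q$ is a square, the $\alpha/\sqrt Q$ are the roots of a rational polynomial of degree $2g$, so $\psi(N)\le2g$. Assume that $Q$ is not a square. Let $\beta_1,\beta_2,\dots$ represent the Galois orbits of roots. Let $d_i$ be the degree of $\beta_i$, which is even, and let $m_i$ be the order of $\beta_i^2/Q$. Then $d_i$ equals $\varphi(m_i)$ or $2\varphi(m_i)$. Call $i$ \emph{small} in the first case. If $i$ is small, then $\Qq(\zeta_{2m_i})=\Qq(\zeta_{m_i},\sqrt p)$. Comparing conductors gives $8\nmid m_i$ and $p\mid m_i$, and also $4\mid m_i$ if $p=2$.

Assign each prime power $r^k\parallel N$, $r^k\ne2$, to an index $i$ with $r^k\mid2m_i$. Let $\psi_i$ be the sum of the $\varphi(r^k)$ assigned to $i$. Suppose $\psi(N)>2g$. Then $d_i<\psi_i\le\psi(2m_i)\le2\varphi(m_i)$ for some $i$, and this $i$ is small. Let $m'$ be the odd part of $m_i$. The inequality $\varphi(m_i)<\psi(2m_i)$ is impossible if $m_i=m'$. It forces $m'$ to be a prime power if $m_i=2m'$, and $m'\in\{1,3\}$ if $m_i=4m'$. So $2m_i$ is $8$, $24$ or $4p^k$ with $p$ odd. In each case $\psi(2m_i)=d_i+2$. By parity $\psi_i=d_i+2$, so the powers of $2$ and of $p$ are both assigned to $i$.

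Suppose there is another index $i'$, and let $v$ be the product of the prime powers assigned to it. Then $v$ is odd, prime to $p$, and divides $m_{i'}$. Whether or not $i'$ is small, we get $d_{i'}\ge2\varphi(v)>\psi_{i'}$, and so $d_{i'}\ge\psi_{i'}+2$. Summing over all indices gives $\psi(N)\le2g$, a contradiction. Hence $N=2m_i$ and $2g=d_i$. For the last assertion, note that $4p^k\le6\varphi(p^k)$.
\end{proof}

\begin{lemm}\label{lemm:ratio}
Let $\alpha$ and $\alpha'$ be roots of $Q$-Weil polynomials $f$ and $f'$ of degree $2g$. If $\zeta=\alpha/\alpha'$ is a root of unity, then $\zeta^{E_g^*}=1$.
\end{lemm}

\begin{proof}
If $\alpha/\sqrt Q$ is a root of unity, apply Lemma \ref{lemm:ss} to the minimal polynomials of $\alpha$ and $\alpha'$, squared if their roots are real. So assume that $\alpha/\overline\alpha$ is not a root of unity. It suffices to show that $\varphi(r^k)\le2g$ for each prime power $r^k$ dividing the order of $\zeta$.

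Form $\Gamma$ and $\Omega$ for $ff'$ as in Proposition \ref{prop:torsion}. The orbits have at most $2g$ elements, so Lemma \ref{lemm:group}\,(a) settles odd $r$. For $r=2$, let $2^i\le2g<2^{i+1}$. Choose $\tau\in\Gamma$ of $2$-power order that raises the $2^k$-th roots of unity to the fifth power. Orbits of $\langle c,\tau\rangle$ have at most $2^i$ elements, so $\tau^{2^{i-1}}$ sends each of $\alpha,\alpha'$ to itself or to its complex conjugate. It treats both alike, since otherwise $\alpha/\overline\alpha$ would be a root of unity. Hence $5^{2^{i-1}}\equiv\pm1\pmod{2^k}$. This gives $k\le i+1$, as required.
\end{proof}

\section{The fundamental group of the geometric monodromy group}

Let $V$ be a symplectic space of dimension $2g$ over an algebraically closed field of characteristic zero, and let $D\subset\Sp(V)$ be semisimple. By a \emph{factor} we mean a simple factor of the simply connected cover of $D$. A submodule is \emph{of type M} if it is the tensor product of the standard representations of three distinct factors $\SL_2$. It is a {\bf Mumford summand} if, in addition, these three factors act trivially on a complement.

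Let $t$ be the number of Mumford summands and $V'$ their sum. Let $V''$ be the space fixed by their $3t$ factors, and let $D''$ be the image of $D$ in $\Sp(V'')$. Put $\dim V''=2s$. Then
\[
V=V'\oplus V'',\qquad g=4t+s,\qquad\#\mu(D)=4^t\cdot\#\mu(D'').
\]

\begin{lemm}\label{lemm:pi1}
\begin{enumerate}
\item[(a)] We have $\#\mu(D'')\le2^{3s/8}$.
\item[(b)] We have $\#\mu(D)\le4^{\lfloor g/4\rfloor}$, unless $s=3$ and some factor $\SL_2$ acts on $V''$ as two copies of its adjoint representation.
\end{enumerate}
\end{lemm}

\begin{proof}
The module $V''$ is a direct sum of \emph{blocks} $U$. Each is either an irreducible symplectic module $W$ or a sum $W\oplus W^*$ with $W$ irreducible. Write $W=\bigotimes U_i$, where $U_i$ is a non-trivial irreducible module of a factor $S_i$. Let $d=\dim U$, and let $\kappa(U)$ be the order of the kernel of $\prod S_i$ on $U$.

By the classification, the center of $S_i$ has order at most $\dim U_i$. It has order at most $\frac23\dim U_i$ unless $U_i$ is the standard module of some $\SL_n$ or its dual. The center of $\prod S_i$ acts non-trivially on $W$ if some $U_i$ is such a standard module. It also acts non-trivially if $W$ is symplectic, since the element $-1$ of a principal $\SL_2$ then acts as $-1$. If $W$ is symplectic, all the $U_i$ are self-dual. These remarks give
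\[
\kappa(U)\le\max(1,d/3),
\]
unless $U=W$ is a tensor product of an odd number of standard modules of $\SL_2$. In that case $\kappa(U)=d/2$. Now $\lfloor d/3\rfloor\le2^{d/6}$ for even $d$, and $d/2\le2^{d/6}$ for $d=2$ and for $d\ge32$. So $\kappa(U)\le2^{d/6}$ unless $U$ is of type M.

Order the blocks. Consider the factors that act on the $i$-th block but on no earlier one, and let $\kappa_i$ be the order of the kernel of their product on that block. Filtering $\mu(D'')$ by these sets of factors shows that $\#\mu(D'')$ divides $\prod\kappa_i$. Each $\kappa_i$ divides the corresponding $\kappa(U)$. Moreover $\kappa_i\le2$ for a block of type M that shares a factor with an earlier block.

Join two blocks if they share a factor. Order each connected component so that every block but the first is joined to an earlier one. Start with a block not of type M if there is one. In that case $\kappa_i\le2^{d/6}$ for all blocks of the component. Otherwise the component consists of $m$ blocks of type M, and $m\ge2$ because $V''$ contains no Mumford summand. It then contributes at most $2^{m+1}\le2^{3\cdot8m/16}$. This proves (a).

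For (b) we want $\#\mu(D'')\le4^{\lfloor s/4\rfloor}$. This follows from (a) unless $s\in\{3,7,11\}$. For $s=11$ only the value $17$ has to be excluded, and the prime factors of $\#\mu(D'')$ are at most $s+1$. For $s=7$ there is no room for two blocks of type M, so $\#\mu(D'')\le2^{7/3}<6$. The value $5$ would need a block with $d\ge15$. Finally, let $s=3$ and $\#\mu(D'')=2$. Then $V''$ is a single block with $\kappa=2$. So $W$ is the adjoint module of $\SL_2$, or its tensor product with the standard module of a second $\SL_2$.
\end{proof}

The exceptional case involves a non-minuscule representation. For $g=3$ it is ruled out by Broe and Jiang's result on minuscule weights in dimension at most four \cite{BJ}. We give a counting argument for all $g$, based on an effective Chebotarev estimate in the style of Murty and Scherk \cite{MS}.

\begin{prop}\label{prop:pi1}
For every $A/K$ and every $\ell\in\Ll$ we have $\#\mu(D_\ell)\le4^{\lfloor g/4\rfloor}$.
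\end{prop}

\begin{proof}
Suppose that the exceptional case of Lemma \ref{lemm:pi1}\,(b) occurs. By Proposition \ref{prop:j} it occurs for all $\ell$. By \cite[Corollary 3.33]{BGP2}, there is a smooth curve mapping to $X$ whose fundamental group has open image in each $G_\ell$. So we may assume that $X$ is a curve. After finite extensions of $K$, we may also assume that $A$ is semistable everywhere and, by Fact \ref{fact:CHT}, that $G_\ell^\geo=P_\ell$ for all $\ell\in L$.

The factor $S$ acting on $V''$ by two copies of its adjoint module is unique. It is therefore defined over $\Qq_\ell$ and normalized by $\GGG_\ell$. For $\ell\in L$ it gives a factor of the adjoint group of $\mfD_\ell$. That factor is a form of $\PGL_2$ over $\Zz_\ell$, hence split. Conjugation yields a homomorphism $\varrho_\ell:\Pi\to\PGL_2(\Zz_\ell)$. Its reduction is tamely ramified, by semistability, and maps the geometric fundamental group onto $\PSL_2(\Ff_\ell)$.

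Let $Q$ be an even power of $q$. For $v\in X(\Ff_Q)$ with Frobenius element $F_v$, the reduction of $\varrho_\ell(F_v)$ then lies in $\PSL_2(\Ff_\ell)$. Let $\beta,1,\beta^{-1}$ be the eigenvalues of $F_v$ on the Lie algebra of $S$, and put
\[
a_v=2+\beta+\beta^{-1}=(\tr^2/\det)(\varrho_\ell(F_v)).
\]
By Proposition \ref{prop:j}\,(b), $a_v$ is rational and independent of $\ell$. By Schur's lemma, $F_v$ has eigenvalues of the form $\alpha\beta$ and $\alpha\beta^{-1}$ on $V''$. Both are $Q$-Weil numbers, so $|\beta|=1$ and $Q\beta^{\pm2}$ are algebraic integers. Hence $\sqrt Q\,a_v$ is an integer in $[0,4\sqrt Q]$. The second formula for $a_v$ shows that this integer is zero or has even valuation at every $\ell\in L$. So $a_v$ takes only $O(Q^{1/4})$ values. Here and below, the constants are independent of $Q$ and $\ell$.

It follows that the reductions of all the $\varrho_\ell(F_v)$ lie in a conjugation invariant subset $Y$ of $\PSL_2(\Ff_\ell)$ of density $\delta=O(Q^{1/4}/\ell)$. Write its characteristic function as $\delta+\sum_{\eta\ne1}b_\eta\eta$, where $\eta$ runs through the irreducible characters. Then $\sum|b_\eta|^2\le\delta$. By tameness and Weil's Riemann hypothesis for curves, $\sum_v\eta(F_v)=O(\eta(1)\sqrt Q)$ for $\eta\ne1$. Summing over $v$ and using the Cauchy--Schwarz inequality, we get
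\[
(1-\delta)\,\#X(\Ff_Q)=O\big(\sqrt{Q\,\delta\,\ell^3}\big)=O(Q^{5/8}\ell).
\]
Take $\ell$ between $Q^{1/3}$ and $2Q^{1/3}$, and let $Q\to\infty$. The left side is asymptotic to $Q$, while the right side is $O(Q^{23/24})$. This is a contradiction.
\end{proof}

\section{Proof of the main results}

Put $P_L=\prod_{\ell\in L}P_\ell$. By Fact \ref{fact:CHT} and Lemma \ref{lemm:P}, this group is normal in $\prod_{\ell\in L}\GGG_\ell(\Zz_\ell)$ and is contained in $\rho_L(\Gal(\overline\Ff_qK))$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\sigma_0\in\Gal(K)$ have degree $1$. By Proposition \ref{prop:lang}, the coset $P_L\,\rho_L(\sigma_0)$ contains a family of Coxeter elements. This family equals $\rho_L(\sigma)$ for some $\sigma$ of degree $1$. Now apply Propositions \ref{prop:rational} and \ref{prop:torsion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have $[\GGG_\ell^\Fr:G_\ell]\le[\GGG_\ell^\geo(\Zz_\ell):G_\ell^\geo]$. So (a) follows from Lemma \ref{lemm:P} and Proposition \ref{prop:pi1}.

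For (b), put $e=E_g^*$. The condition $y^e\in G_L$ is closed. So we may assume that $y\in\rho_L(\sigma)\prod_\ell\GGG_\ell^\geo(\Zz_\ell)$ with $\deg\sigma=d\in\Nn^*$. Then each $y_\ell$ lies in $\rho_\ell(\sigma_\ell)D_\ell$ for some $\sigma_\ell$ of degree $d$. Choose Coxeter elements $x_\ell\in P_\ell\,\rho_\ell(\sigma)$ and $x'_\ell\in P_\ell\,y_\ell$. By Proposition \ref{prop:rational}, both are semisimple and their characteristic polynomials are $q^d$-Weil polynomials. On $W_i$, all their eigenvalues are $\alpha_i^d$ times roots of unity. By Lemma \ref{lemm:ratio}, $x_\ell^e$ and $(x'_\ell)^e$ act on $W_i$ by the same scalar. Thus $(x'_\ell)^e=x_\ell^e$. Since $x=(x_\ell)$ lies in $G_L$, we obtain $y^e\in P_L\,x^e\subset G_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Under (H) we have $\ZZZ_\ell=\HHH_\ell$. So every Coxeter element in Proposition \ref{prop:rational} has a scalar power, and comparing multipliers shows that $f_\sigma$ is supersingular. Let $x=(x_\ell)\in G_L$ be the family from the proof of Theorem \ref{A}, with characteristic polynomial $f$, and put $N=N(f)$. Then
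\begin{equation}\label{eq:xN}
x^N=q^{N/2}\in C_L.
\end{equation}
In particular $h^N\in C_L$ for all $h\in\HHH_L^{(q)}$, and likewise for a single $\ell\in L$.

(b) The group $\HHH_\ell^{(q)}$ is procyclic because $\ell$ is odd. So the index of $C_\ell$ divides $N$. Apply Lemma \ref{lemm:ss}.

(d) If $q$ is a square, then $N\mid E_g$ by Lemma \ref{lemm:ss}. Otherwise let $h\in\HHH_L^{(q)}$, and write $h^2=q^d$ with $d\in\widehat\Zz$. As $q$ is a non-square modulo some $\ell\in L$, the exponent $d$ is even. The element $x_\ell^2/q$ has order $N/2$ and a rational characteristic polynomial, so $N/2$ divides $E_g$. Hence $h^{E_g}=(q^{E_g})^{d/2}$ lies in $\langle q^{N/2}\rangle\subset C_L$.

(c) Put $e=E_g^*$. Every $y\in\GGG_L^{(q)}$ is a product of an element of $G_L$ and an element of multiplier $1$. By continuity we may therefore assume $\mult(y)=q^d$ with $d\in\Nn^*$. Choose Coxeter elements $x'_\ell\in P_\ell\,y_\ell$. Since $\GGG_\ell^\circ=\HHH_\ell\DDD_\ell$, we can write $x'_\ell=ax''$, where $a\in\Qb_\ell^\times$ and $x''\in\rho_\ell(\sigma')D_\ell$ for some $\sigma'$ of degree $d'\in\Nn^*$. The element $x''$ is again a Coxeter element, so $(x'')^e=q^{d'e/2}$ by Lemma \ref{lemm:ss}. Comparing multipliers gives $a^2=q^{d-d'}$. Hence $(x'_\ell)^e=q^{de/2}$ for every $\ell\in L$. By \eqref{eq:xN}, $y^e\in q^{de/2}P_L\subset G_L$.

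(a) Let $\KKK_\ell$ be the kernel of $\mult$ on $\GGG_\ell$. Then $\GGG_\ell^{(q)}=G_\ell\,\KKK_\ell(\Zz_\ell)$, so
\begin{equation}\label{eq:K}
[\GGG_\ell^{(q)}:G_\ell]=[\KKK_\ell(\Zz_\ell):G_\ell\cap\KKK_\ell(\Zz_\ell)].
\end{equation}
The group $\GGG_\ell$ is the union of the cosets $x_\ell^i\HHH_\ell\GGG_\ell^\geo$ with $0\le i<N$. Each of them meets $\KKK_\ell$ in at most two cosets of $\GGG_\ell^\geo$. With Lemmas \ref{lemm:P} and \ref{lemm:pi1}\,(a), this bounds \eqref{eq:K} by
\[
2N\cdot\#\mu(D_\ell)\le2N\cdot4^t\,2^{3s/8},
\]
where $\Vb_\ell=V'\oplus V''$ and $g=4t+s$ as in the previous section. It remains to bound the order $N/2$ of $u=x_\ell^2/q$.

For $\ell'=\ell$, the maps $j$ of Proposition \ref{prop:j} preserve $V''$, and $j_*(x_\ell)$ is $D_\ell$-conjugate to $x_\ell$. So $u|V''$ has a rational characteristic polynomial, and its order is at most $\Lambda(2s)$.

The element $x_\ell$ permutes the $t$ Mumford summands. Let $W$ be one of them, in a cycle of length $m$, and put $v=(x_\ell/\sqrt q)^m|W\in\Sp(W)$. Then $v$ normalizes the image of $\SL_2^3$ and a maximal torus $T_W$ of that image. It acts on the roots by a signed permutation $w$ of three letters without eigenvalue $1$. We have $w^{12}=1$, so Schur's lemma gives $v^{12}\in\pm T_W=T_W$. The points of $T_W$ fixed by $w$ form a group of order $\det(1-w)$, which divides $8$. Hence $v^{96}=1$, and $u|V'$ has order at most $48\lambda(t)$.

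Altogether,
\[
[\GGG_\ell^{(q)}:G_\ell]\le192\,\lambda(t)\Lambda(2s)\,4^t\,2^{3s/8}=192\cdot2^{g/2}\lambda(t)\cdot2^{-s/8}\Lambda(2s).
\]
The factor $2^{-s/8}\Lambda(2s)$ is bounded, because $\log\Lambda(2s)=o(s)$. Since $t\le\lfloor g/4\rfloor$, this proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By Chebotarev's theorem, every element of $\Gal(K^{\rm conn}/K)$ is the image of a Frobenius element $F$. Let $f$ be its characteristic polynomial. Then $\rho_\ell(F)^{n(f)}$ generates a dense subgroup of a torus, so it lies in $\GGG_\ell^\circ$. Apply Proposition \ref{prop:torsion}. For the last statement, note that the Galois group of the constant field extension is a cyclic quotient of $\Gal(K^{\rm conn}/K)$.
\end{proof}

\section{Optimality of the constants}

\begin{lemm}\label{lemm:example}
Let $A/\Ff_q$ be an Abelian variety, $N$ an even integer and $b\in\Qq(\zeta_N)$ a square root of $q$. Suppose that the quotients $\alpha/b$, for $\alpha$ a Frobenius eigenvalue, generate the group of $N$-th roots of unity. Suppose also that $b$ is not an $r$-th power in $\Qq(\zeta_N)$ for any prime $r\mid N$. Then $A$ satisfies {\rm(H)}. For infinitely many $\ell$ and a suitable embedding $\Qq(\zeta_N)\to\Qq_\ell$, we have $\HHH_\ell^{(q)}=\langle b\rangle$ and $[\HHH_\ell^{(q)}:C_\ell]=N$.
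\end{lemm}

\begin{proof}
The Frobenius $F$ satisfies $F^N=q^{N/2}$, so (H) holds. Adjoin to $\Qq(\zeta_N)$ the radicals $\zeta_{2N}$ and $b^{1/r}$ for the primes $r\mid N$. Some automorphism of this Abelian extension moves all of them, because a group is not a union of two proper subgroups and the remaining degrees are distinct odd primes. By Chebotarev's theorem, there are infinitely many places of degree one, over odd primes $\ell$, modulo which the order of $b$ is an odd multiple of $N$.

At such a place $-1\in\langle b\rangle$. So $\HHH_\ell^{(q)}=\langle b\rangle$, and $\langle b^N\rangle$ has index $N$ in this group. For $d\in\widehat\Zz$, the element $F^d$ is a scalar if and only if $(F/b)^d=\pm1$. Hence $C_\ell$ is generated by $b^N$ or by $-b^{N/2}$. The latter has odd profinite order, so it generates the same closed subgroup as its square $b^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
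(b) Let $N$ be even with $\psi(N)\le2g$. Choose a prime $p\equiv-1\pmod N$ and put $q=p^2$. For each prime power $m\parallel N$ with $m\ne2$, the places of $\Qq(\zeta_m)$ over $p$ have degree $2$. By Honda--Tate theory \cite{Ta}, the Weil number $p\zeta_m$ belongs to an Abelian variety of dimension $\varphi(m)/2$ over $\Ff_q$. Let $A_N$ be the product of these varieties and of $g-\psi(N)/2$ elliptic curves with Frobenius $p$. Put $b=p$ if $4\mid N$, and $b=-p$ otherwise. Since $p$ is unramified in $\Qq(\zeta_N)$, Lemma \ref{lemm:example} applies. So the index $N$ occurs, in particular for $N=\Lambda(2g)$.

This suffices for $g\ge4$. Indeed, let $k\ge2$ be maximal with $6+2^{k-1}\le2g$. Then $\Lambda(2g)\ge15\cdot2^k\ge15(2g-4)\ge12g$.

For $g=1,2,3$, take the Weil numbers $\sqrt{-3}\,\zeta_3$, $(1+\sqrt{-1})\zeta_3$ and $\sqrt{-3}\,\zeta_9$, with $q=3,2,3$ respectively. They are non-real of degree $2g$ and $q$ is prime, so they give Abelian varieties of dimension $g$. Lemma \ref{lemm:example} applies with $N=12g$ and $b=\sqrt q$, since $T^{2r}-q$ has no root in a cyclotomic field.

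(c) For $A_N$, the scalar $b=\pm p$ lies in $\HHH_L^{(q)}\subset\GGG_L^{(q)}$. If $b^e\in G_L$ for a cofinite $L$, then $N\mid e$ by Lemma \ref{lemm:example}. So any exponent valid in Theorem \ref{C}\,(c) or (d) is a multiple of $E_g$.

After an isogeny, $F/b$ is an automorphism of $A_N$ of order $N$. Use it to twist $A_N$ by the cyclic extension $\Ff_q(T^{1/N})/\Ff_q(T)$. For the twist, $\GGG_L^\Fr$ contains $\prod_{\ell\in L}\Zz/N\Zz$. On the other hand, $G_L$ is an extension of a procyclic group by a finite group, so it has only finitely many elements of order dividing $N$. Hence any exponent valid in Theorem \ref{B}\,(b) is also a multiple of $E_g$.

It remains to exclude odd multiples of $12$ in Theorems \ref{B}\,(b) and \ref{C}\,(c) when $g=1$. Consider the curve $y^2+y=x^3+Tx$ over $\Ff_2(T)$. It is supersingular, so (H) holds and $G_L$ is again an extension of a procyclic group by a finite group. The Frobenius elements $F_0$ and $F_1$ at $T=0$ and $T=1$ satisfy $F_0^2+2=0$ and $F_1^2+2F_1+2=0$. Thus $F_0^{12}=64$ and $F_1^{12}=-64$. Every family whose components are $\rho_\ell(F_0)$ or $\rho_\ell(F_1)$ lies in $\GGG_L^\Fr$. An odd multiple of $12$ would therefore give $\prod_{\ell\in L}\{\pm1\}\subset G_L$, which is impossible.

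(a) Put $t=\lfloor g/4\rfloor$. We may assume $t\ge1$. Let $M$ be the real cubic subfield of $\Qq(\zeta_7)$, and let $B/M$ be a quaternion algebra ramified exactly at two real places. Mumford \cite[\S4]{Mu} constructs an Abelian scheme of relative dimension $4$ over a smooth projective complex curve whose monodromy comes from an arithmetic subgroup of $\Res_{M/\Qq}\SL_1(B)$. This group acts through a rational form of the module of type M. The kernel of the action is the kernel of the norm $\Res_{M/\Qq}\mu_2\to\mu_2$.

Spread this family out and specialize it to a finite field. The curve is proper, so the specialization map on geometric fundamental groups is surjective \cite[Expos\'e X]{SGA}. The geometric $\ell$-adic images are therefore unchanged for $\ell\ne p$. By Fact \ref{fact:CHT}, after a finite extension we get an Abelian scheme $\mathscr A$ over a smooth geometrically connected curve $Y/\Ff_q$, with $q$ a square and with $G_\ell^\geo=P_\ell$ for almost all $\ell$. By Lemma \ref{lemm:P}, the index $[\DDD_\ell(\Zz_\ell):P_\ell]$ equals $4$ for almost all $\ell\equiv1\pmod7$.

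Twist $\mathscr A^t\to Y^t$ over $\Ff_q$ by a permutation of the factors of order $\lambda(t)$. The result is a product of Weil restrictions. Let $A$ be the product of its generic fibre with $g-4t$ elliptic curves with Frobenius $\sqrt q$. From now on the notation refers to $A$. The torus $\ZZZ_\ell$ acts by scalars on each Mumford summand and on each elliptic factor, and these scalars have the same square. So $\ZZZ_\ell=\HHH_\ell$, and (H) holds. We have $\GGG_\ell^\geo=\DDD_\ell$. For almost all $\ell\equiv1\pmod7$, the group $G_\ell^\geo=P_\ell$ has index $4^t$ in $\DDD_\ell(\Zz_\ell)$. Moreover $-1\in P_\ell$ if $g=4t$, and $-1\notin D_\ell$ otherwise.

Let $x$ and $N$ be as in \eqref{eq:xN}. By Zsigmondy's theorem, there are infinitely many $\ell$ modulo which the order of $q$ is divisible by $7N$. These primes are $\equiv1\pmod7$. For such $\ell$, an element of $\Gal(K)$ with multiplier $1$ has degree $d\in N\widehat\Zz$. Its image lies in $x_\ell^dP_\ell$, and $x_\ell^d=\pm1$. Thus $G_\ell\cap\KKK_\ell(\Zz_\ell)\subset\pm P_\ell$. It follows that $G_\ell\cap\DDD_\ell(\Zz_\ell)=P_\ell$, and so $[\GGG_\ell^\Fr:G_\ell]=4^t$. Finally, $x_\ell/\sqrt q$ lies in $\KKK_\ell(\Zz_\ell)$ and permutes the Mumford summands with order $\lambda(t)$. By \eqref{eq:K},
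\[
[\GGG_\ell^{(q)}:G_\ell]\ge\lambda(t)\,[\pm\DDD_\ell(\Zz_\ell):\pm P_\ell]=4^t\lambda(t).
\]

(d) Let $A$ be the $g$-th power of a non-isotrivial elliptic curve over $K=\Ff_q(T)$, with $\ell\nmid q$. Choose $q$ so that there is a place of degree one with good ordinary reduction, and let $F$ be its Frobenius element. Here $\GGG_\ell^\geo=\SL_2$ and $\GGG_\ell=\GL_2$, so (H) holds and $\GGG_\ell^\Fr=\GGG_\ell^{(q)}$. Let $K_i$ be the fixed field of $F$ in $K(A[\ell^i])$. Its exact constant field is still $\Ff_q$. The $\ell$-adic images of the groups $\Gal(K_i)$ decrease to $\langle\rho_\ell(F)\rangle$, which contains only finitely many homotheties \cite{Z1}. Hence $[\HHH_\ell^{(q)}:C_\ell]$ tends to infinity along the fields $K_i$. The other two indices are at least as large.
\end{proof}

\end{document}
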